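\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\md}{\operatorname{mid}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Finite sets without compact realizations]
{Finite sets without compact $\CAT(0)$ realizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Non-positive curvature, finite metric spaces, convex hulls,
Euclidean cones, Higman's embedding theorem}
\subjclass[2020]{53C23, 30L05, 20F65}

\begin{abstract}
We find a finite subset of a $\CAT(0)$ space which cannot be embedded
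isometrically into any compact $\CAT(0)$ space. This disproves a conjecture of
Lebedeva and Petrunin. More generally, finitely many prescribed distances can
force a complete $\CAT(0)$ space to contain the unit ball of any given separable
$\CAT(0)$ cone, for instance, of the Hilbert space.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Finite subsets and their hulls}
The problem of describing the finite metric spaces which occur in $\CAT(0)$
spaces was posed by M.~Gromov in \cite[Section 15]{Gr01}. It is solved for spaces
with at most five points, \cite{Toyoda}, \cite{LP5}. For any number of points,
the spaces in question are singled out by linear inequalities between squared
distances, \cite{ANN}. Recently, N.~Lebedeva and A.~Petrunin have found an
explicit infinite list of such inequalities and have shown that no algorithm
decides the embeddability, \cite{LP}.

Another question of Gromov, \cite{Gr93}, asks whether closed convex hulls of
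finite sets in complete $\CAT(0)$ spaces are compact. After a counterexample in a
wider class of spaces, \cite{BKS}, it was answered in the negative by A.~Goodwin,
\cite{Goodwin}. A.~Lytchak simplified the construction and showed that three
points are enough, \cite{Lytchak}. Three points, however, also fit into the
Euclidean plane. Thus one may hope that a non-compact hull can always be avoided
by a better choice of the ambient space. This is the content of
\cite[Conjecture 10.3]{LP}, according to which every finite subset of a $\CAT(0)$
space embeds isometrically into a compact $\CAT(0)$ space.

\subsection{Main results}
All $\CAT(0)$ spaces below are geodesic and complete. A \emph{realization} of a
finite metric space $F$ is a distance preserving map $f:F\to Y$ into a $\CAT(0)$
space. We call $F$ \emph{realizable} if it has a realization. The conjecture
turns out to be false:

\begin{thm}\label{thm:hilbert}
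There is a realizable finite metric space $F$ such that, for every realization
$f:F\to Y$, the closed convex hull of $f(F)$ contains an isometric copy of the
closed unit ball of the Hilbert space $\ell^2$.

In particular, $F$ has no realization in a compact, or even in a locally compact,
$\CAT(0)$ space.
\end{thm}

The Hilbert space plays no special role. By a \emph{cone} we mean the Euclidean
cone over a complete $\CAT(1)$ space. Its \emph{unit ball} is the closed ball of
radius $1$ around the vertex $o$.

\begin{thm}\label{thm:cone}
There is a natural number $n_0$ with the following property. For every separable
cone $Z$ there exists a realizable metric space $F$ with at most $n_0$ points such
that, for every realization $f:F\to Y$, the closed convex hull of $f(F)$ contains
an isometric copy of the unit ball of $Z$.
\end{thm}

Closed convex hulls of finite sets are separable and bounded. Hence the
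separability is necessary, and the ball cannot be replaced by the whole cone.

The closest earlier result is stated at the end of \cite{LP}: there is a finite
space all of whose realizations have a tangent cone which is not locally compact.
This is compatible with the compactness of $Y$, as one sees by gluing segments of
lengths $1,\frac12,\frac13,\dots$ at a common endpoint. Since geodesics in $Y$ need
not be extendable, the size of a tangent cone says little about the size of balls.
Our main task is to find a substitute for the extension of geodesics, and to
encode it in finitely many distances.

\subsection{Main tool}
Theorem \ref{thm:cone} is derived from a statement about countable families of
flat triangles with a common vertex. For $a\in\R$, let $\|a\|\in[0,\pi]$ be the
distance from $a$ to $2\pi\Z$.

\begin{defn}\label{def:fan}
A \emph{fan} in a cone $Z$ consists of points $x_1,x_2,\dots\in Z\setminus\{o\}$,
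a natural number $N$, and a set $E$ of pairs of indices which contains all pairs
$(i,i)$. Every index $m>N$ is required to have \emph{parents} $i,j<m$. This means
that $x_m$ is the midpoint between $x_i$ and $x_j$ and that
$(i,j),(i,m),(j,m)\in E$.

A \emph{code} of the fan is a recursively enumerable set
$\mathcal E\subset\N\times\N\times\Z$ which projects onto $E$ and for which there
is some $\theta\in\R$ with
$$\angle x_iox_j=\|n\theta\|\quad\text{for all }(i,j,n)\in\mathcal E\,.$$
\end{defn}

The number $\theta$ is not assumed to be computable.

\begin{thm}\label{thm:fan}
For every fan with a code $\mathcal E$ there is a realizable finite metric space
$F$ with the following property. For every realization $f:F\to Y$, the closed
convex hull of $f(F)$ contains points $p,\hat x_1,\hat x_2,\dots$ such that, for
all $(i,j)\in E$, the triangle $p\hat x_i\hat x_j$ is flat and congruent to
$ox_ix_j$.

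The number of points in $F$ is bounded in terms of $N$ and $\mathcal E$.
\end{thm}

The proof has two parts. In the first one we obtain the flat triangles only near
$p$, with no control on their sizes. Here we use the idea of \cite{LP} that
finitely many distances can encode an action of a finitely presented group. We
combine it with Higman's embedding theorem, \cite{Higman}, which reduces the
infinitely many conditions in $\mathcal E$ to finitely many.

The second part is the main new ingredient. It rests on the fact that the
diagonal of $Z\times Z$ is a copy of $Z$ magnified by $\sqrt2$. Using compositions
of geodesic contractions of $Y$, we move a small flat triangle into both factors
of a partially constructed copy of $Z\times Z$. The quadrilateral inequality
provides a flat triangle in the diagonal, which we then move back. The
contractions shrink the triangle, but their ratios can be chosen close to $1$.
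Thus the triangle returns larger than it was. After finitely many rounds it has
its full size.

Finally, we construct a fan whose triangles determine all distances in the unit
ball of $Z$. Its combinatorial structure is a variant of the examples in
\cite{Goodwin}, \cite{Lytchak} and does not depend on $Z$. The geometry of $Z$ is
stored in the number $\theta$.

\subsection{Structure of the paper}
Sections \ref{sec:prel} and \ref{sec:ext} contain notation and some gluing
constructions. In Section \ref{sec:contr} we encode isometries of cones by
contractions. In Section \ref{sec:germs} we prove the infinitesimal version of
Theorem \ref{thm:fan}. Section \ref{sec:magn} contains the magnification argument,
Lemma \ref{lem:key}, and the proof of Theorem \ref{thm:fan}. Theorems
\ref{thm:hilbert} and \ref{thm:cone} are deduced in Section \ref{sec:univ}.

\section{Preliminaries}\label{sec:prel}

\subsection{Non-positive curvature}
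Our general reference is \cite{BH}. For points $x,y$ in a $\CAT(0)$ space and
$\lambda\in[0,1]$, let $[x,y]_\lambda$ be the point of the geodesic $xy$ at
distance $\lambda\cdot d(x,y)$ from $x$. We set $\md(x,y)=[x,y]_{1/2}$. The metric
is convex:
\begin{equation}\label{eq:convex}
d([x,y]_\lambda,[x',y']_\lambda)\leq(1-\lambda)\cdot d(x,x')+\lambda\cdot d(y,y')\,.
\end{equation}
Any four points satisfy the \emph{quadrilateral inequality}, see, for instance,
\cite[Section 2]{LP}:
\begin{equation}\label{eq:quad}
d(x,z)^2+d(y,w)^2\leq d(x,y)^2+d(y,z)^2+d(z,w)^2+d(w,x)^2\,.
\end{equation}

A triangle is \emph{flat} if its convex hull is isometric to the solid, possibly
degenerate, Euclidean comparison triangle. This happens as soon as one of its
angles equals the comparison angle, \cite[II.2.9]{BH}.

The point $[x,y]_\lambda$ is determined by its distances to $x$ and $y$. This
implies:

\begin{lem}\label{lem:affine}
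Let $\varphi$ be a $\mu$-Lipschitz map between $\CAT(0)$ spaces. If
$d(\varphi(x),\varphi(y))=\mu\cdot d(x,y)$ then
$\varphi([x,y]_\lambda)=[\varphi(x),\varphi(y)]_\lambda$ for all $\lambda$.
\end{lem}

\subsection{Cones and gluings}
Any cone $Z$ is $\CAT(0)$, \cite[II.3.14]{BH}. We write $|x|=d(o,x)$ and denote
the dilations by $x\mapsto tx$, $t\geq0$. The \emph{link} of $Z$ is the set of unit
vectors with the angle metric. Products of cones are cones. A \emph{subcone} is a
closed convex subset invariant under dilations. Two unit vectors span a subcone
which is a ray, a line or a flat sector. In particular, all triangles with vertex
$o$ are flat. \emph{Embeddings} of cones and \emph{actions} of groups on cones are
always assumed to be isometric and to preserve the vertices.

If $\CAT(0)$ spaces are glued along closed convex subsets in the pattern of a tree,
then the result is $\CAT(0)$ and contains the pieces as convex subsets. This
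follows from Reshetnyak's theorem, \cite[II.11.1]{BH}, by exhausting the tree by
finite subtrees. Here and below, glued spaces are tacitly completed. Such a gluing
of cones along subcones is the cone over the corresponding gluing of the links,
hence again a cone.

\subsection{Tight pairs}
Let $p$ be a point in a $\CAT(0)$ space $Y$. The completed tangent cone $T_p$ is a
cone in the above sense, \cite[II.3.19]{BH}. We denote its vertex by $0$. The
logarithmic map $\log:Y\to T_p$ is $1$-Lipschitz and satisfies $|\log y|=d(p,y)$.
We call a pair $y,y'\in Y$ \emph{tight} if
$$d(y,y')=d(\log y,\log y')\,.$$
To verify this, it suffices to bound $d(y,y')$ from above. A pair $y,y'$ is tight
if and only if the triangle $pyy'$ is flat.

\begin{lem}\label{lem:tight}
Let $Q\subset T_p$ be isometric to a Euclidean space. Let $M\subset Y$ be a set
with $\log(M)\subset Q$.
\begin{enumerate}
\item If all pairs in $M$ are tight, then $\log$ maps the convex hull of $M$
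isometrically onto the convex hull of $\log(M)$.
\item Assume that the logarithms of $x,y,z,w\in M$ are consecutive vertices of a
possibly degenerate parallelogram. If the four sides of the quadrilateral $xyzw$
are tight pairs, then so are both diagonals.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $x,y,z\in M$ and $q=[x,y]_\lambda$. By Lemma \ref{lem:affine}, we have
$\log q=[\log x,\log y]_\lambda\in Q$. The logarithms of $x,y,z$ form a comparison
triangle for $xyz$. Hence $d(q,z)\leq d(\log q,\log z)$, and $M\cup\{q\}$ satisfies
the same assumptions as $M$. Any two points of the convex hull of $M$ are reached
by finitely many such steps.

(2) Neither diagonal of $xyzw$ is shorter than its image. By \eqref{eq:quad} and
the parallelogram law in $Q$, the sum of their squares is not larger than the
corresponding sum for the images.
\end{proof}

\section{Extensions of cones}\label{sec:ext}

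\subsection{Group actions}
Partial isometries of a cone become global ones on a larger cone:

\begin{lem}\label{lem:partial}
Let the elements $w_k$ of a group $\Phi$ freely generate a free subgroup. For each
$k$, let $\iota_k:P_k\to Z$ be an embedding of a subcone $P_k$ of the cone $Z$. Then
$\Phi$ acts on a cone $Z'\supset Z$ so that $w_k$ coincides with $\iota_k$ on $P_k$.
\end{lem}

\begin{proof}
Take the copies $\{g\}\times Z$, $g\in\Phi$, and glue $(gw_k,x)$ to
$(g,\iota_k(x))$ for all $x\in P_k$. The pattern of this gluing is a disjoint union
of trees. We identify the vertices of the resulting cones and obtain a cone $Z'$
containing $Z=\{1\}\times Z$. Left multiplication defines the required action.
\end{proof}

Higman's theorem, \cite{Higman}, states that a finitely generated group with a
recursively enumerable set of defining relations embeds into a finitely presented
group. We use it together with the doubling trick from its proof.

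\begin{lem}\label{lem:higman}
Let $\Phi$ be a finitely generated free group and let $K\subset\Phi$ be a subgroup
generated by a recursively enumerable set. Then there are a finitely presented
group $G\supset\Phi$ and a finitely generated subgroup $H\subset G$ containing $K$,
with the following property.

If $\Phi$ acts on a cone $Z$ and $K$ fixes a unit vector $b$, then the action
extends to an action of $G$ on a cone $Z'\supset Z$ such that $H$ fixes $b$.
\end{lem}

\begin{proof}
Let $H$ be a second copy of $\Phi$. The double $D=\Phi\ast_KH$ is finitely
generated and has a recursively enumerable set of defining relations. Embed it into
a finitely presented group $G$.

Given the action, consider $D\times_\Phi Z$. It consists of one copy of $Z$ for each
vertex $g\Phi$ of the Bass--Serre tree of $D$. To each vertex $gH$ we assign a ray.
For each edge $gK$, we glue this ray to the ray $t\mapsto[g,tb]$. This is well
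defined, since $K$ fixes $b$. We obtain a cone $Z_1\supset Z$ with an action of $D$
which extends that of $\Phi$ and for which $H$ fixes $b$. Finally, let $Z'$ be the
union $G\times_DZ_1$ of copies of $Z_1$, with all vertices identified.
\end{proof}

\subsection{Attaching graphs}
The next construction turns given directions into midpoints of new ones.

\begin{lem}\label{lem:attach}
Let $Z$ be a cone with link $\Sigma$. Let $W$ be a locally finite metric graph
without cycles shorter than $2\pi$, and let $O$ be a set of vertices with pairwise
distances at least $2\pi$. Let $\Sigma'$ be obtained by attaching $W$ to $\Sigma$
along an arbitrary map $O\to\Sigma$.

Then $\Sigma'$ is $\CAT(1)$ and the cone over $\Sigma'$ contains $Z$ as a subcone.
Any injective path in $W$ of length less than $\pi$ is a geodesic in $\Sigma'$.
\end{lem}

\begin{proof}
We use on $\Sigma$ and $\Sigma'$ the length metrics, with values in $[0,\infty]$.
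This does not change the cone over $\Sigma$. The open balls of radius $\pi$ around
the points of $O$ are disjoint trees in $W$. Therefore, the open $\pi$-neighborhood
$U$ of $\Sigma$ in $\Sigma'$ consists of $\Sigma$ and of trees attached at single
points. In its length metric, $U$ is $\CAT(1)$ and contains $\Sigma$ isometrically,
\cite[II.11.1]{BH}. The graph $W$ is $\CAT(1)$ as well.

Consider in $\Sigma'$ a curve shorter than $\pi$ or a closed curve shorter than
$2\pi$. If it meets $\Sigma$, it lies in $U$. Otherwise it lies in $W\setminus O$.
Hence points at distance less than $\pi$ are joined by geodesics, and distances less
than $\pi$ between points of $\Sigma$ are the same in $\Sigma$ and in $\Sigma'$.
Moreover, any triangle of perimeter less than $2\pi$ is a triangle in $U$ or in $W$.
It is thin in $\Sigma'$, since the maps from $U$ and $W$ to $\Sigma'$ are
$1$-Lipschitz. Thus $\Sigma'$ is $\CAT(1)$.

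Injective paths in $W$ are local geodesics in $\Sigma'$, and this implies the last
statement.
\end{proof}

\section{Contractions}\label{sec:contr}

\subsection{Enforcing}
The following terminology allows us to build the set $F$ in several steps.

\begin{defn}
Let $X$ be a cone. A statement about realizations \emph{can be enforced over $X$}
if there are a $\CAT(0)$ space $X'\supset X$ and a finite set $F\subset X'$ such
that the statement is true for every realization $f:F\to Y$.
\end{defn}

It is understood that $F$ contains $o$ and the finitely many points whose images
under $f$ appear in the statement. We always set $p=f(o)$. Logarithms and tightness
refer to this point.

We may add finitely many points to $F$ at any time. What can be enforced over a cone
containing $X$ can be enforced over $X$. Finitely many statements which can be
enforced over $X$ can be enforced simultaneously: glue the spaces $X'$ along $X$ and
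take the union of the finite sets.

The \emph{contraction} of a $\CAT(0)$ space with center $z$ and ratio $\mu\in(0,1)$
is the map $x\mapsto[z,x]_\mu$. It is $\mu$-Lipschitz by \eqref{eq:convex}. The
ratio of a composition of contractions is the product of their ratios.

\begin{lem}\label{lem:transfer}
Let $\chi$ be a composition of $k$ contractions of a $\CAT(0)$ space $X'$, with
ratio $\mu$. Let $B\subset X'$ be finite. Then there is a set $F\subset X'$ with at
most $(k+1)|B|+k$ points such that, for every realization $f:F\to Y$, some
$\mu$-Lipschitz map $\varphi:Y\to Y$ satisfies $\varphi\circ f=f\circ\chi$ on $B$.
\end{lem}

\begin{proof}
Let $F$ consist of the centers $z_1,\dots,z_k$, the set $B$ and its successive
images. Let $\varphi$ be the composition of the contractions of $Y$ with the centers
$f(z_i)$ and the same ratios. The relation $x'=[z,x]_\lambda$ is expressed by
distances, hence it is preserved by $f$.
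\end{proof}

\subsection{Contractions along a cycle}
Up to an arbitrary factor less than $1$, every partial isometry of a cone is a
composition of contractions:

\begin{prop}\label{prop:cycle}
Let $\iota:P\to X$ be an embedding of a subcone $P$ of the cone $X$. Let $R>0$ and
$\mu\in(0,1)$. Then there are a $\CAT(0)$ space $X'\supset X$ and a composition
$\chi$ of six contractions of $X'$, with ratio $\mu$, such that
$\chi(x)=\mu\cdot\iota(x)$ for all $x\in P$ with $|x|\leq R$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:partial}, we may assume that $\iota$ is an isometry of $X$ onto
itself. Consider the subcone
$$M=\{(x,s,t)\,:\,s,t\geq0\,,\ |x|\leq s+t\}$$
of $X\times\R^2$. Its faces $M^-=\{t=0\}$ and $M^+=\{s=0\}$ are subcones, both
canonically isometric to $\Lambda=\{(x,r)\in X\times\R:|x|\leq r\}$. For unit vectors
$(x,s,0)\in M^-$ and $(x',0,t)\in M^+$ we have $s^2,t^2\geq\frac12$. Their distance
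is therefore at least $1$, and their angle is at least $\frac\pi3$.

Take six copies $M_1,\dots,M_6$ of $M$. For $k\leq5$, glue $M_k^+$ to $M_{k+1}^-$ by
the identity of $\Lambda$. Glue $M_6^+$ to $M_1^-$ by $(x,r)\mapsto(\iota(x),r)$.
To see that the result is a cone, consider first the cone $M_1\cup M_2\cup M_3$. A
curve in its link from $M_1^-$ to $M_3^+$ has to cross $M_1^+$ and $M_2^+$, hence has
length at least $\pi$. Thus $M_1^-\cup M_3^+$ is a subcone, isometric to two copies
of $\Lambda$ glued at the vertex. The same holds for $M_4^-\cup M_6^+$ in
$M_4\cup M_5\cup M_6$. The two remaining identifications glue these two cones along
a subcone.

Let $B$ be the closed ball of radius $R$ around $o$ in $X$. Identify the segment from
$(R,0)$ to $(0,R)$ in $\R^2$ with $[0,\ell]$. Each $M_k$ contains the closed convex
set $B\times[0,\ell]$. Along this set we attach a copy of $B\times[0,\infty)$.
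Finally, we glue $X$ along $B$ to the set $B\times\{0\}$ in $M_1$. This gives the
$\CAT(0)$ space $X'$.

Set $\lambda=\mu^{1/6}$, and let $z_k$ be the point $(o,\frac{\ell}{1-\lambda})$ in
the $k$-th copy of $B\times[0,\infty)$. The contraction with center $z_k$ and ratio
$\lambda$ sends the point $(x,0)$ of this copy to $(\lambda x,\ell)$. For $k\leq5$,
this is the point $(\lambda x,0)$ of the next copy. For $k=6$, it is the point
$\lambda\cdot\iota(x)$ of $X$. Hence the composition of the six contractions sends
$x\in B$ to $\mu\cdot\iota(x)$.
\end{proof}

Together with Lemma \ref{lem:transfer} this gives:

\begin{cor}\label{cor:maps}
Let $\iota:P\to X$ and $\mu$ be as above and let $B\subset P$ be finite. One can
enforce over $X$ the existence of a $\mu$-Lipschitz map $\varphi:Y\to Y$ with
$\varphi(p)=p$ and
$$\varphi(f(x))=f(\mu\cdot\iota(x))\quad\text{for all }x\in B\,.$$
The number of points needed is bounded in terms of $|B|$.
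\end{cor}

\begin{rem}
A cycle of cones closed up by an isometry appears in \cite[Section 8]{LP}, where it
produces partial isometries of $T_p$. For us it is essential to have maps on $Y$
itself and to be able to choose $\mu$ close to $1$.
\end{rem}

\section{Germs of geodesics}\label{sec:germs}

\subsection{Definitions}
By a \emph{germ} we mean the germ at $0$ of a curve $\gamma$ in $Y$ which starts at
$p$ and runs along a geodesic with constant, possibly zero, speed. Its velocity
$\gamma'\in T_p$ is given by $\log\gamma(t)=t\gamma'$. Different germs may have the
same velocity.

Two germs $\gamma,\eta$ are \emph{tight} if $\gamma(t),\eta(t)$ is a tight pair for
all small $t$. Equivalently, $d(\gamma(t),\eta(t))$ is a linear function of $t$ near
$0$. Its slope is then $d(\gamma',\eta')$. Tight germs span a flat triangle, so
$t\mapsto[\gamma(t),\eta(t)]_\lambda$ is again a germ. We denote it by
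$[\gamma,\eta]_\lambda$. For $a\geq0$, we set $(a\gamma)(t)=\gamma(at)$.

A set $\mathcal D$ of germs is \emph{saturated} if it is closed under these two
operations. An \emph{automorphism} of $\mathcal D$ is a bijection which preserves
tightness, preserves $d(\gamma',\eta')$ for tight germs, and commutes with both
operations.

Let $f:F\to Y$ be a realization as in Section \ref{sec:contr}. For $x\in F\cap X$,
denote by $\gamma_x$ the germ of $t\mapsto[p,f(x)]_t$. If $x,ax\in F$ then
$\gamma_{ax}=a\gamma_x$. Moreover,
\begin{equation}\label{eq:half}
x,\ y,\ \tfrac12x,\ \tfrac12y\in F\cap X\quad\Longrightarrow\quad
f(x),f(y)\ \text{is a tight pair.}
\end{equation}
Indeed, the convex function $t\mapsto d([p,f(x)]_t,[p,f(y)]_t)$ agrees with a linear
one at $t=0,\frac12,1$, hence everywhere.

\subsection{Actions on germs}
The next result is a version for germs of the construction in
\cite[Sections 4--8]{LP}, which yields actions on subcones of $T_p$. The graph used
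in the proof is a modification of the one in \cite[Lemma 4.1]{LP}.

\begin{prop}\label{prop:action}
Let a finitely presented group $\Gamma$ act on a cone $X$. Let $S\subset\Gamma$ be
finite and let $B\subset X$ be a finite set of unit vectors. Then the following can
be enforced over $X$.

There are a saturated set of germs $\mathcal D$ and an action of $\Gamma$ on
$\mathcal D$ by automorphisms, such that $\gamma_x\in\mathcal D$ and
$s\cdot\gamma_x=\gamma_{sx}$ for all $x\in B$ and $s\in S$.

The number of points needed is bounded in terms of $\Gamma$, $S$ and $|B|$.
\end{prop}

\begin{proof}
We may assume that $S$ is a non-empty symmetric generating set. Choose a finite set
$\mathcal R$ of words in $S$, including all words $s^{-1}s$, such that the relations
$r=1$, $r\in\mathcal R$, define $\Gamma$ as a monoid.

We first enlarge $X$. Consider the free group with two generators $s',s''$ for each
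$s\in S$. Being residually finite, it has arbitrarily large finite quotients whose
Cayley graphs have no cycles with fewer than $7$ edges. Choose such a quotient $Q$
containing elements $q_x$, $x\in B$, at pairwise distances at least $7$. Let $W$ be
the graph with vertex set $\Gamma\times Q$ in which $(g,q)$ is joined to $(gs,qs')$
and to $(gs,qs'')$ by edges of length $1$, for every $s\in S$. It covers the Cayley
graph of $Q$. Hence its cycles have length at least $7$, and the vertices $(g,q_x)$
have pairwise distances at least $7$. Attach $W$ to the link of $X$ by
$(g,q_x)\mapsto gx$. By Lemma \ref{lem:attach}, we obtain a larger cone, on which
$\Gamma$ still acts. We call it $X$ again.

The finite set of unit vectors $A=\{1\}\times Q$ contains $B$. For $a\in A$ and
$s\in S$, the vertex $sa$ has two different neighbors $a',a''\in A$. Therefore,
\begin{equation}\label{eq:generate}
\cos(1)\cdot sa=\md(a',a'')\,.
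\end{equation}

Let $A_1$ be the set of images of $A$ under all words which are not longer than the
longest word in $\mathcal R$. By Corollary \ref{cor:maps}, we can enforce the
existence of $\frac12$-Lipschitz maps $\varphi_s:Y\to Y$, $s\in S$, which fix $p$ and
satisfy $\varphi_s(f(x))=f(\frac12sx)$ for $x\in A_1$. We add to $F$ the sets $sA_1$
and $\frac12A$ and the points \eqref{eq:generate}.

For the germ of any curve $\gamma$ starting at $p$, we set
$$(s\cdot\gamma)(t)=\varphi_s(\gamma(2t))\,.$$
This defines an action of the free monoid on $S$. By Lemma \ref{lem:affine}, we have
$s\cdot\gamma_x=\gamma_{sx}$ for $x\in A_1$. Let $\mathcal D_1$ be the set of geodesic
germs fixed by all $r\in\mathcal R$. Then $\gamma_a\in\mathcal D_1$ for all $a\in A$.

Let $\gamma,\eta\in\mathcal D_1$ be tight, possibly equal. Let $\Delta$ be the solid
flat triangle with vertices $p,\gamma(t),\eta(t)$, for a small $t$. For
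$r\in\mathcal R$ of length $n$, the corresponding composition $\varphi_r$ is
$2^{-n}$-Lipschitz and sends these vertices to $p,\gamma(2^{-n}t),\eta(2^{-n}t)$.
Apply Lemma \ref{lem:affine} to the side opposite to $p$ and then to the segments
starting at $p$. We see that $\varphi_r$ agrees on $\Delta$ with the contraction with
center $p$ and ratio $2^{-n}$. It follows that $\mathcal D_1$ is saturated. Taking
$r=s^{-1}s$, we also see that $\varphi_s$ multiplies all distances in $\Delta$ by
exactly $\frac12$. Hence $s\cdot\gamma$ and $s\cdot\eta$ are tight geodesic germs, the
distance between their velocities is $d(\gamma',\eta')$, and
$s\cdot[\gamma,\eta]_\lambda=[s\cdot\gamma,s\cdot\eta]_\lambda$.

Let $\mathcal D\subset\mathcal D_1$ be the smallest saturated set containing all
$\gamma_a$, $a\in A$. For $s\in S$, the set of $\gamma\in\mathcal D$ with
$s\cdot\gamma\in\mathcal D$ is saturated by the previous paragraph. It contains all
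$\gamma_a$ by \eqref{eq:half} and \eqref{eq:generate}. So it equals $\mathcal D$. Thus
the free monoid acts on $\mathcal D$. Since $\mathcal R$ acts trivially, we get an
action of $\Gamma$ by automorphisms.
\end{proof}

\subsection{Germs of fans}
We fix a fan in a cone $Z$ with a code $\mathcal E$, as in Definition \ref{def:fan}.
We will need an infinitesimal copy not only of the fan, but also of its square.

\begin{prop}\label{prop:germfan}
One can enforce over $Z\times Z$ the existence of germs $\alpha_i,\beta_i$,
$i\geq1$, with velocities $u_i=\alpha_i'$ and $v_i=\beta_i'$, such that:
\begin{enumerate}
\item For $i\leq N$, we have $\alpha_i=\gamma_{(x_i,o)}$ and
$\beta_i=\gamma_{(o,x_i)}$.
\item For $(i,j)\in E$, the germs $\alpha_i,\alpha_j$ are tight. The triangles
$0u_iu_j$ and $0v_iv_j$ are congruent to $ox_ix_j$.
\item For $(i,j),(k,l)\in E$, there is a subcone of $T_p$ isometric to
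$\R^2\times\R^2$, whose first factor contains $u_i,u_j$ and whose second factor
contains $v_k,v_l$.
\end{enumerate}
The number of points needed is bounded in terms of $N$ and $\mathcal E$.
\end{prop}

\begin{proof}
We are free to enlarge $Z$. Attach a Euclidean plane $\Pi$ at the vertex and fix a
unit vector $b\in\Pi$. Set $\xi_i=x_i/|x_i|$.

Let $\Phi$ be the free group on two generators $a_1,a_2$. The elements
$a_2^ka_1a_2^{-k}$, $k\in\N$, freely generate a free subgroup. We label them, in a
computable way, by the symbols $\rho$, $g_i$ and $h_e$, where $i\in\N$ and
$e\in\N\times\N\times\Z$. By Lemma \ref{lem:partial}, we may assume that $\Phi$ acts
on $Z$, that $\rho$ rotates $\Pi$ by the angle $\theta$, and that
$$g_ib=\xi_i\,,\qquad h_eb=\xi_i\,,\qquad h_e\rho^nb=\xi_j
\qquad\text{for all }e=(i,j,n)\in\mathcal E\,.$$
Here we use that the pairs $b,\rho^nb$ and $\xi_i,\xi_j$ enclose the same angle, hence
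span isometric subcones. The elements
\begin{equation}\label{eq:stab}
g_i^{-1}h_e\,,\qquad g_j^{-1}h_e\rho^n\,,\qquad e=(i,j,n)\in\mathcal E\,,
\end{equation}
fix $b$ and form a recursively enumerable subset of $\Phi$. By Lemma
\ref{lem:higman}, we may assume that the action extends to a finitely presented group
$G$, and that the elements \eqref{eq:stab} lie in a finitely generated subgroup $H$
which fixes $b$. The groups $G$ and $H$ depend only on $\mathcal E$.

Choose orthonormal bases $b_1,b_2$ and $b_3,b_4$ of the two factors of
$\Pi\times\Pi$, with $b_1=(b,o)$ and $b_3=(o,b)$. We apply Proposition
\ref{prop:action} to the action of $\Gamma=G\times G$ on $Z\times Z$ and to
$B=\{\pm b_1,\dots,\pm b_4\}$. As $S$ we take the elements $(s,1)$ and $(1,s)$, where
$s$ runs through $\rho,g_1,\dots,g_N$ and through finite generating sets of $G$ and
$H$. Then $\gamma_{b_1}$ is fixed by $H\times G$, and $\gamma_{b_3}$ is fixed by
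$G\times H$.

Add $\frac12B$ to $F$. By \eqref{eq:half}, the logarithms of $f(B)$ span four pairwise
orthogonal lines in $T_p$. These lines lie in a subcone isometric to $\R^4$. Indeed, a
vector orthogonal to both directions of the first line spans with this line a flat
half-plane. Hence the other three lines lie in the second factor of the parallel set
$\R\times T'$ of the first one, \cite[II.2.14]{BH}, and the argument can be repeated
in the subcone $T'$.

By Lemma \ref{lem:tight}, the restriction of $f$ to $B$ extends to an isometric
embedding $\bar f$ of the convex hull $C\subset\Pi\times\Pi$ of $B$, and all pairs in
$\bar f(C)$ are tight. For $z\in\Pi\times\Pi$, let $\bar\gamma_z$ be the germ of
$t\mapsto\bar f(tz)$. These germs are pairwise tight and belong to $\mathcal D$.

Let $s$ be $(\rho,1)$ or $(1,\rho)$ and let $x\in B$. The ray through $sx$ meets an
edge of $C$. We add the intersection point to $F$. The maps $f$ and $\bar f$ agree at
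this point, so $s\cdot\bar\gamma_x=\gamma_{sx}=\bar\gamma_{sx}$. Since $s$ acts as an
automorphism of $\mathcal D$, we deduce
\begin{equation}\label{eq:rot}
(\rho,1)\cdot\bar\gamma_z=\bar\gamma_{(\rho,1)z}\,,\qquad
(1,\rho)\cdot\bar\gamma_z=\bar\gamma_{(1,\rho)z}\qquad
\text{for all }z\in\Pi\times\Pi\,.
\end{equation}

Now set
$$\alpha_i=|x_i|\,\big((g_i,1)\cdot\gamma_{b_1}\big)\,,\qquad
\beta_i=|x_i|\,\big((1,g_i)\cdot\gamma_{b_3}\big)\,.$$
Property (1) holds by the choice of $S$. Let $e=(i,j,n)$ and $e'=(k,l,n')$ be in
$\mathcal E$ and put $h=(h_e,h_{e'})$. The germs $h\cdot\bar\gamma_z$ are pairwise
tight, and $z\mapsto(h\cdot\bar\gamma_z)'$ is an embedding of $\Pi\times\Pi$ into
$T_p$. Since the elements \eqref{eq:stab} lie in $H$, we see from \eqref{eq:rot} that
$h\cdot\bar\gamma_z$ equals $\alpha_i,\alpha_j,\beta_k,\beta_l$ if $z$ is,
respectively,
$$(|x_i|\,b,o)\,,\quad(|x_j|\,\rho^nb,o)\,,\quad(o,|x_k|\,b)\,,\quad
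(o,|x_l|\,\rho^{n'}b)\,.$$
This proves (2) and (3).
\end{proof}

If $m$ has the parents $i,j$, then the three pairs formed by $i,j,m$ belong to $E$.
Since midpoints are determined by distances, property (2) implies
\begin{equation}\label{eq:parents}
\alpha_m=\md(\alpha_i,\alpha_j)\,,\qquad u_m=\md(u_i,u_j)\,,\qquad
v_m=\md(v_i,v_j)\,.
\end{equation}

\section{Magnification}\label{sec:magn}

\subsection{Setting}\label{subsec:setting}
We keep the fan fixed and set $x_0=o$. We use the constants
$$L=\frac65\,,\qquad c=\frac9{10}\,,\qquad
\nu=\frac{L}{\sqrt2\,c}=\frac{2\sqrt2}3<1\,.$$

We can enforce over $Z\times Z$ the existence of $\frac1L$-Lipschitz maps
$\varphi_k,\bar\varphi_k:Y\to Y$ and of a $\nu$-Lipschitz map $\psi:Y\to Y$ such that,
for all $0\leq i,k\leq N$,
\begin{equation}\label{eq:maps}
\begin{gathered}
\varphi_k(f(Lx_i,o))=f(x_i,x_k)\,,\qquad
\bar\varphi_k(f(Lx_i,o))=f(x_k,x_i)\,,\\
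\psi(f(cx_i,cx_i))=f(Lx_i,o)\,.
\end{gathered}
\end{equation}
Indeed, $\varphi_k$ is provided by Lemma \ref{lem:transfer} for the contraction with
center $(o,6x_k)$ and ratio $\frac1L$. To obtain $\bar\varphi_k$, apply Corollary
\ref{cor:maps} with $\mu=L^{-1/2}$ to the interchange of the factors, and compose with
the map provided by Lemma \ref{lem:transfer} for the contraction with center
$(\frac1{1-\mu}x_k,o)$ and ratio $\mu$. Finally, $\psi$ is provided by Corollary
\ref{cor:maps} with $\mu=\nu$ for the embedding $(x,x)\mapsto(\sqrt2\,x,o)$ of the
diagonal.

Let $F$ be a finite set which enforces these maps and the conclusion of Proposition
\ref{prop:germfan}, and which contains the points $\frac12(x_i,x_k)$,
$0\leq i,k\leq N$. This is the set claimed in Theorem \ref{thm:fan}. It is a subset of
a $\CAT(0)$ space, and its size is bounded in terms of $N$ and $\mathcal E$.

For the rest of this section we fix a realization $f:F\to Y$. We may assume that $Y$
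is the closed convex hull of $f(F)$. We set $u_0=v_0=0$ and let $\alpha_0$ be the
constant germ. For $s,t\geq0$ we write $su_i+tv_k=2\cdot\md(su_i,tv_k)$. In each
Euclidean subcone from Proposition \ref{prop:germfan}, this is the usual sum.

\subsection{Grids}
We construct the fan and its square in $Y$ simultaneously, one index at a time.

\begin{defn}
Let $n\geq N$. An \emph{$n$-grid} is a family of points $y_i,y_{ik}\in Y$,
$0\leq i,k\leq n$, with the following four properties.

(a) The germ of the geodesic $\sigma_i(s)=[p,y_i]_s$, $s\in[0,1]$, is $L\alpha_i$.

(b) We have $\log y_{ik}=u_i+v_k$, and the points $p=y_{00},y_{i0},y_{0k},y_{ik}$ are
pairwise tight.

By Lemma \ref{lem:tight}, these four points span a flat, possibly degenerate,
rectangle. For $s,t\in[0,1]$, let $R_{ik}(s,t)$ be the point of this rectangle with
logarithm $su_i+tv_k$.

(c) If $N<m\leq n$ and $m$ has the parents $i,j$, then for all $k\leq n$ we have,
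pointwise,
$$R_{mk}=\md(R_{ik},R_{jk})\,,\qquad R_{km}=\md(R_{ki},R_{kj})\,.$$

(d) For all $i\leq n$, $k\leq N$ and $s\in[0,1]$, we have
$$\varphi_k(\sigma_i(s))=R_{ik}(s,1)\,,\quad
\bar\varphi_k(\sigma_i(s))=R_{ki}(1,s)\,,\quad
\psi(R_{ii}(cs,cs))=\sigma_i(s)\,.$$
\end{defn}

\begin{lem}\label{lem:start}
The points $y_i=f(Lx_i,o)$ and $y_{ik}=f(x_i,x_k)$ form an $N$-grid.
\end{lem}

\begin{proof}
Proposition \ref{prop:germfan}(1) gives (a), as well as $\log y_{i0}=u_i$ and
$\log y_{0k}=v_k$. The tightness in (b) is due to \eqref{eq:half}. Both
$\md(p,y_{ik})$ and $\md(y_{i0},y_{0k})$ equal $f(\frac12(x_i,x_k))$. Taking
logarithms, we get $\log y_{ik}=u_i+v_k$. Condition (c) is empty.

For $s=0$ and $s=1$, the identities in (d) are those in \eqref{eq:maps}. In each case,
the map multiplies the distance between these two points exactly by its Lipschitz
bound, $\frac1L$ or $\nu$. So Lemma \ref{lem:affine} gives (d) for all $s$.
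\end{proof}

\subsection{Extension of flat triangles}
The following lemma is the heart of the paper.

\begin{lem}\label{lem:key}
Consider an $n$-grid and a pair $(i,j)\in E$ with $i,j\leq n$. Then the pair $y_i,y_j$
is tight. For every $k\leq n$, so are the pairs $y_{ik},y_{jk}$ and $y_{ki},y_{kj}$.
\end{lem}

\begin{proof}
Set $\delta=d(x_i,x_j)$. We call $s\in(0,1]$ \emph{good} if
$$d(\sigma_i(s),\sigma_j(s))\leq Ls\delta\,.$$
All small $s$ are good, by (a) and Proposition \ref{prop:germfan}(2).

We claim that, for every good $s$, all $k\leq n$ and all $t\in[0,1]$,
\begin{equation}\label{eq:rows}
d(R_{ik}(s,t),R_{jk}(s,t))\leq s\delta\,,\qquad
d(R_{ki}(t,s),R_{kj}(t,s))\leq s\delta\,.
\end{equation}
Consider the first inequality. For $k\leq N$ and $t=1$ it follows from (d), since
$\varphi_k$ is $\frac1L$-Lipschitz. The case $k=0$ also settles $t=0$, because
$R_{ik}(s,0)=R_{i0}(s,1)$. The curves $t\mapsto R_{ik}(s,t)$ are geodesics of constant
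speed. So \eqref{eq:convex} gives the inequality for all $t$, as long as $k\leq N$. If
$k>N$, the inequality follows by (c) and \eqref{eq:convex} from the inequalities for
the parents of $k$. Thus it holds for all $k\leq n$ by induction. The second
inequality is obtained in the same way from the maps $\bar\varphi_k$.

The logarithms of the two points of any pair in \eqref{eq:rows} are at distance
$s\delta$. Hence all these pairs are tight.

Let now $s\leq c$ be good. The logarithms of
$$R_{ii}(s,s)\,,\quad R_{ji}(s,s)\,,\quad R_{jj}(s,s)\,,\quad R_{ij}(s,s)$$
are consecutive vertices of a square with side $s\delta$ in a Euclidean subcone of
$T_p$. The four sides of this quadrilateral are among the pairs in \eqref{eq:rows}.
Lemma \ref{lem:tight}(2) shows that
$$d(R_{ii}(s,s),R_{jj}(s,s))=\sqrt2\,s\delta\,.$$
Applying $\psi$ and using (d), we obtain
$$d\big(\sigma_i(\tfrac sc),\sigma_j(\tfrac sc)\big)\leq\nu\sqrt2\,s\delta
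=L\,\tfrac sc\,\delta\,.$$
Thus $\frac sc$ is good.

Since $c^q$ is good for large $q$, it follows that $c^{q-1},\dots,c,1$ are good.
Therefore the pair $y_i,y_j$ is tight. The remaining statement is \eqref{eq:rows} for
$s=t=1$.
\end{proof}

\begin{lem}\label{lem:step}
Every $n$-grid extends to an $(n+1)$-grid.
\end{lem}

\begin{proof}
Let $i,j$ be the parents of $m=n+1$. For $k\leq n$ we set
$$y_m=\md(y_i,y_j)\,,\qquad y_{mk}=\md(y_{ik},y_{jk})\,,\qquad
y_{km}=\md(y_{ki},y_{kj})\,,$$
and then $y_{mm}=\md(y_{im},y_{jm})$.

By Lemma \ref{lem:key}, the triangle $py_iy_j$ is flat. Hence
$\sigma_m=\md(\sigma_i,\sigma_j)$, and (a) follows from \eqref{eq:parents}.

Let $I$ and $J$ be two sets of the form $\{0,k,l\}$, with $(k,l)\in E$ and
$k,l\leq n$; the case $k=l$ is included. Consider the points $y_{ab}$ with
$(a,b)\in I\times J$. Their logarithms lie in one Euclidean subcone, by Proposition
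\ref{prop:germfan}(3). Two of these points which differ in only one index are tight,
by (b) or by Lemma \ref{lem:key}. By Lemma \ref{lem:tight}(2), all other pairs are
tight as well. By Lemma \ref{lem:tight}(1), the logarithm is isometric on the convex
hull $C(I,J)$ of these points.

Let $I_m=\{0,i,j\}$. For $k\leq n$, choose a set $J$ as above which contains $k$. The
points $p,y_{m0},y_{0k},y_{mk}$ lie in $C(I_m,J)$. Similarly, $p,y_{k0},y_{0m},y_{km}$
lie in $C(J,I_m)$, and $p,y_{m0},y_{0m},y_{mm}$ lie in $C(I_m,I_m)$. Together with
\eqref{eq:parents}, this proves (b).

By \eqref{eq:parents}, the identities in (c) hold for the logarithms. So it suffices
to see that the three rectangles in any new identity lie in a common set $C(I,J)$.
Up to the order of the two indices, there are three cases.
\begin{itemize}
\item For $k\leq n$, the rectangles $R_{ik},R_{jk},R_{mk}$ lie in $C(I_m,J)$ if
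$k\in J$.
\item The rectangles $R_{im},R_{jm},R_{mm}$ lie in $C(I_m,I_m)$.
\item If $m'\leq n$ has the parents $k,l$, then $R_{mk},R_{ml},R_{mm'}$ lie in
$C(I_m,\{0,k,l\})$. Indeed, this set contains $y_{0m'},y_{im'},y_{jm'}$ by property (c)
of the $n$-grid, hence also $y_{mm'}$.
\end{itemize}

It remains to verify (d) for the index $m$. Set $\delta=d(x_i,x_j)$. The points
$\sigma_i(s),\sigma_j(s)$ have distance $Ls\delta$ and midpoint $\sigma_m(s)$. Their
images $R_{ik}(s,1),R_{jk}(s,1)$ under $\varphi_k$ have distance $s\delta$ and midpoint
$R_{mk}(s,1)$. By Lemma \ref{lem:affine}, we get $\varphi_k(\sigma_m(s))=R_{mk}(s,1)$.
The same argument applies to $\bar\varphi_k$. Finally, the points
$R_{ii}(cs,cs),R_{jj}(cs,cs)$ of $C(I_m,I_m)$ have distance $\sqrt2\,cs\delta$ and
midpoint $R_{mm}(cs,cs)$. The map $\psi$ sends them to $\sigma_i(s),\sigma_j(s)$, thus
it multiplies their distance by $\nu$. Hence $\psi(R_{mm}(cs,cs))=\sigma_m(s)$.
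\end{proof}

\subsection{Conclusions}
We can now finish the

\begin{proof}[Proof of Theorem \ref{thm:fan}]
Let $F$ and $f$ be as in Subsection \ref{subsec:setting}. By Lemmas \ref{lem:start} and
\ref{lem:step}, we obtain points $y_i\in Y$ with $\log y_i=Lu_i$, for all $i\geq1$. By
Lemma \ref{lem:key}, the triangle $py_iy_j$ is flat whenever $(i,j)\in E$. By
Proposition \ref{prop:germfan}(2), the points $\hat x_i=[p,y_i]_{1/L}$ have the required
properties.
\end{proof}

\section{A universal fan}\label{sec:univ}

\subsection{Choice of the angle}
We use a classical property of lacunary sequences. Set $n_k=2^{k^2}$.

\begin{lem}\label{lem:angle}
For any sequence $a_k\in[0,\pi]$, $k\geq1$, there is some $\theta\in\R$ such that
$\|n_k\theta\|$ differs from $a_k$ by at most $2^{-k}$, for all $k$.
\end{lem}

\begin{proof}
We choose nested closed intervals $J_k$ such that $n_kJ_k$ is a translate of
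$[a_k-2^{-k},a_k+2^{-k}]$ by an element of $2\pi\Z$. This is possible, since the
interval $n_{k+1}J_k$ has length $2^{k+2}>2\pi+1$. Let $\theta$ be their common point.
\end{proof}

\subsection{The graph}
As in \cite{Goodwin} and \cite{Lytchak}, we produce many separated points in the hull of
a finite set from a cone over a graph without short cycles. We need the graph to be
computable and the lengths of its edges to be flexible, so we include a construction.

\begin{lem}\label{lem:graph}
There is a computable graph $W$ whose vertex set is the disjoint union of \emph{levels}
$V_t$, $t\geq100$, with $|V_t|=2^t$, such that:
\begin{enumerate}
\item Edges join only consecutive levels, and each vertex in $V_{t+1}$ has exactly two
neighbors in $V_t$, its \emph{parents}.
\item Any cycle whose highest level is $V_{t+1}$ has at least $\frac t5$ edges.
\end{enumerate}
\end{lem}

\begin{proof}
We start with $V_{100}$ and add the other vertices one at a time, level by level. A
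vertex is \emph{available} if it has been used as a parent fewer than $8$ times. Only
available vertices will be used, so all degrees are at most $10$.

Assume that a vertex of $V_{t+1}$ is to be added. So far, there are fewer than $2^{t+2}$
edges between $V_t$ and $V_{t+1}$. Hence more than $2^{t-1}$ vertices of $V_t$ are
available. From any vertex, at most $2\cdot10^{t/5}<2^{t-1}$ vertices can be reached
along fewer than $\frac t5$ edges. Thus some pair of available vertices of $V_t$ is not
joined by a path with fewer than $\frac t5$ edges. We take the lexicographically first
such pair as the parents of the new vertex.

In any cycle, consider the vertex which was added last. The rest of the cycle joins its
parents in the graph constructed before. This proves (2).
\end{proof}

\subsection{Conclusions}
It remains to prove the first two theorems of the introduction.

\begin{proof}[Proof of Theorem \ref{thm:cone}]
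We may assume that $Z$ is not a point. Let $\xi_1,\xi_2,\dots$ be a dense sequence in
its link. Fix a computable sequence of pairs $(i_t,j_t)$, $t\geq100$, in which every pair
of indices occurs infinitely often. By Lemma \ref{lem:angle}, there is some $\theta$ such
that the numbers $\epsilon_t=\|n_{2t}\theta\|$ and $\omega_t=\|n_{2t+1}\theta\|$ satisfy
$$\frac{35}t\leq\epsilon_t\leq\frac{70}t\,,\qquad
|\omega_t-\angle\xi_{i_t}o\,\xi_{j_t}|\leq\epsilon_t\qquad\text{for all }t\geq100\,.$$

For each $t$, glue to $Z$ a copy of $\R^3$ along the subcone spanned by $\xi_{i_t}$ and
$\xi_{j_t}$. In the unit sphere of this copy, take a half great circle which starts at
$\xi_{i_t}$ and contains $\xi_{j_t}$. Let $\zeta_t$ be its point at distance $\omega_t$
from $\xi_{i_t}$. Since $\zeta_t$ is within $\epsilon_t$ of $\xi_{j_t}$, the sphere
contains a point $\eta_t$ at distance $\epsilon_t$ from both of them. Thus
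\begin{equation}\label{eq:target}
\angle\xi_{i_t}o\,\zeta_t=\omega_t\,,\qquad
\angle\zeta_to\,\eta_t=\angle\eta_to\,\xi_{j_t}=\epsilon_t\,.
\end{equation}

In the graph $W$ of Lemma \ref{lem:graph}, give the edges between $V_t$ and $V_{t+1}$
the length $\epsilon_t$. A cycle with highest level $V_{t+1}$ has length at least
$\frac t5\cdot\frac{35}t>2\pi$. Let $O$ consist of the first vertices of the levels
$V_{100\cdot2^k}$, $k\geq1$. The distance between the levels $V_t$ and $V_{2t}$ is at
least $\frac{35}2$, so the pairwise distances in $O$ exceed $2\pi$. Choose a computable
bijection between $O$ and the set of symbols $\xi_i,\zeta_t,\eta_t$, and attach each
vertex in $O$ to the unit vector denoted by its symbol. By Lemma \ref{lem:attach}, we
obtain a cone $Z'\supset Z$. We regard the vertices of $W$ as unit vectors in $Z'$.

Since $\sum\epsilon_t^2<\infty$ and $\epsilon_t<1$, the numbers
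$$r_t=\prod_{q\geq t}\frac1{\cos\epsilon_q}$$
are finite and at least $1$. For $w\in V_t$ set $x_w=r_tw$. If $w\in V_{t+1}$ has the
parents $w',w''$, then $w$ is the midpoint of a geodesic of length $2\epsilon_t$ between
$w'$ and $w''$ in the link of $Z'$. Since $r_{t+1}=r_t\cos\epsilon_t$, we have
$x_w=\md(x_{w'},x_{w''})$.

Enumerate the vertices in the order of their construction and set $N=|V_{100}|$. Let
$\mathcal E$ consist of the following triples:
\begin{itemize}
\item $(w,w,0)$, for all vertices $w$;
\item $(w',w,n_{2t})$, $(w'',w,n_{2t})$ and $(w',w'',2n_{2t})$, for all $w\in V_{t+1}$
with parents $w',w''$;
\item $(\xi_{i_t},\zeta_t,n_{2t+1})$, $(\zeta_t,\eta_t,n_{2t})$ and
$(\eta_t,\xi_{j_t},n_{2t})$, for all $t$, where the symbols stand for the corresponding
vertices in $O$.
\end{itemize}
With the underlying set of pairs $E$, the points $x_w$ form a fan in $Z'$. By
\eqref{eq:target} and the choice of the edge lengths, $\mathcal E$ is a code of this fan.
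Neither $N$ nor $\mathcal E$ depends on $Z$. Hence the space $F$ provided by Theorem
\ref{thm:fan} has at most $n_0$ points, for a universal number $n_0$.

Let $f:F\to Y$ be a realization, and let $p$ and $\hat x_w$ be as in Theorem
\ref{thm:fan}. Recall that $d(p,\hat x_w)=|x_w|\geq1$. For $s\in[0,1]$, denote by
$\hat w(s)$ the point of the geodesic $p\hat x_w$ at distance $s$ from $p$. The flatness
of the triangles gives
$$d(\hat w_1(s_1),\hat w_2(s_2))=d(s_1w_1,s_2w_2)\qquad
\text{for all }(w_1,w_2)\in E\,.$$
Let $(i,j)=(i_t,j_t)$. Passing through $\eta_t$, we see that both distances
$d(\hat\zeta_t(s_2),\hat\xi_j(s_2))$ and $d(s_2\zeta_t,s_2\xi_j)$ are at most
$2\epsilon_t$. Since $(\xi_i,\zeta_t)\in E$, it follows that
$$\big|\,d(\hat\xi_i(s_1),\hat\xi_j(s_2))-d(s_1\xi_i,s_2\xi_j)\,\big|\leq4\epsilon_t\,.$$
For fixed $i,j$ this holds for arbitrarily large $t$, so the left hand side vanishes.
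Therefore, $s\xi_i\mapsto\hat\xi_i(s)$ is a well-defined distance preserving map on a
dense subset of the unit ball of $Z$. It extends to an isometric embedding of this ball
into the closed convex hull of $f(F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hilbert}]
The Hilbert space $\ell^2$ is a separable cone, so Theorem \ref{thm:cone} applies. The
image of its unit ball is closed in $Y$ and is not locally compact. Hence $Y$ is not
locally compact.
\end{proof}

\section{Final comments}

Our argument uses that all triangles with vertex $o$ in a cone are flat. We do not know
whether the unit ball in Theorem \ref{thm:cone} can be replaced by an arbitrary bounded
separable $\CAT(0)$ space.

The argument also relies on exact equalities between distances. It does not decide
whether every finite subset of a $\CAT(0)$ space embeds into compact $\CAT(0)$ spaces
with distortion arbitrarily close to $1$.

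\begin{thebibliography}{ANN18}

\bibitem[ANN18]{ANN}
A.~Andoni, A.~Naor, and O.~Neiman,
\emph{Snowflake universality of Wasserstein spaces},
Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{51} (2018), 657--700.

\bibitem[BH99]{BH}
M.~Bridson and A.~Haefliger,
\emph{Metric spaces of non-positive curvature},
Grundlehren Math. Wiss., vol.~319, Springer, Berlin, 1999.

\bibitem[BKS24]{BKS}
G.~Basso, Y.~Krifka, and E.~Soultanis,
\emph{A non-compact convex hull in generalized non-positive curvature},
Math. Ann. \textbf{390} (2024).

\bibitem[Goo26]{Goodwin}
A.~Goodwin,
\emph{A finite set with noncompact closed convex hull in a Hadamard space},
arXiv:2609.06455.

\bibitem[Gro93]{Gr93}
M.~Gromov,
\emph{Asymptotic invariants of infinite groups},
Geometric group theory, Vol.~2, London Math. Soc. Lecture Note Ser., vol.~182,
Cambridge Univ. Press, 1993.

\bibitem[Gro01]{Gr01}
M.~Gromov,
\emph{$\CAT(\kappa)$-spaces: construction and concentration},
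Zap. Nauchn. Sem. POMI \textbf{280} (2001), 101--140.

\bibitem[Hig61]{Higman}
G.~Higman,
\emph{Subgroups of finitely presented groups},
Proc. Roy. Soc. London Ser. A \textbf{262} (1961), 455--475.

\bibitem[LP21]{LP5}
N.~Lebedeva and A.~Petrunin,
\emph{5-point $\CAT(0)$ spaces after Tetsu Toyoda},
Anal. Geom. Metr. Spaces \textbf{9} (2021), 160--166.

\bibitem[LP26]{LP}
N.~Lebedeva and A.~Petrunin,
\emph{Finite subsets of $\CAT(0)$ spaces},
arXiv:2612.45714.

\bibitem[Lyt26]{Lytchak}
A.~Lytchak,
\emph{Non-compact convex hulls in $\CAT(0)$ spaces revisited},
arXiv:2609.12189.

\bibitem[Toy20]{Toyoda}
T.~Toyoda,
\emph{An intrinsic characterization of five points in a $\CAT(0)$ space},
Anal. Geom. Metr. Spaces \textbf{8} (2020), 114--165.

\end{thebibliography}

\end{document}
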